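# A short proof of Pink's Kummer theorem for Drinfeld modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pink proved that the adelic Kummer map of a finitely generated module of points on a Drinfeld module has open image. His proof passes through the local structure theory of maximal orders, Morita equivalence, and Knebusch's elementary divisor theorem. Starting from the same arithmetic inputs, we replace it by one extension lemma and a two-step computation. The new proof recovers Pink's explicit bound. It needs neither a maximal endomorphism ring nor a torsion-free module. We also deduce his theorems for general Drinfeld modules.

## 1. The theorem

### Setting

Let $F$ be a global function field of characteristic $p$, and let $A$ be the ring of functions regular outside a fixed place. Let $K$ be a field finitely generated over $\mathbb F_p$. Let $\phi\colon A\to K[\tau]$, where $\tau(x)=x^p$, be a Drinfeld module of rank $r$ and characteristic $\mathfrak p_0$. Write $ax=\phi_a(x)$, and put
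$$G_K=\operatorname{Gal}(K^{\rm sep}/K),\qquad R=\operatorname{End}_K(\phi),\qquad \Sigma=A\smallsetminus\mathfrak p_0,\qquad \hat A=\prod_{\mathfrak p\ne\mathfrak p_0}A_{\mathfrak p}.$$

Let $V\subset K^{\rm sep}$ be the module of points killed by some element of $\Sigma$. It is isomorphic to $\bigoplus_{\mathfrak p\neq\mathfrak p_0}(F_{\mathfrak p}/A_{\mathfrak p})^r$, so it is a divisible $A$-module. Put $L=K(V)$ and $\Gamma=\operatorname{Gal}(L/K)$.

Let $\mathbb T(\phi)$ be the module of systems $(x_n)_{n\in\Sigma}$ in $K^{\rm sep}$ with $n'x_{nn'}=x_n$. Each projection $\mathbb T(\phi)\to K^{\rm sep}$ is surjective. The systems with $x_1=0$ form the adelic Tate module $T=T(\phi)\cong\hat A^r$. Put
$$D=\operatorname{End}_R(V)=\operatorname{End}_R(T),$$
and let $\Theta\subset D$ be the closed subring generated by $\Gamma$.

For a finitely generated $A$-submodule $M\subset K$, let $\tilde M$ consist of the systems with $x_1\in M$. Then
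$$0\to T\to\tilde M\to M\to0$$
is exact. For $\sigma\in G_L$ define $\kappa_\sigma\in\operatorname{Hom}_A(M,T)$ by $\kappa_\sigma(m)=\sigma\tilde m-\tilde m$, where $\tilde m\in\tilde M$ is any lift of $m$. The groups to be determined are
$$\Delta=\{\kappa_\sigma:\sigma\in G_L\},\qquad \Gamma_M=\text{the image of $G_K$ in }\operatorname{Aut}(\tilde M).$$
An $A$-linear section $s\colon M\to\tilde M$ gives an embedding
$$\Gamma_M\hookrightarrow\operatorname{Hom}_A(M,T)\rtimes\Gamma,\qquad \sigma\mapsto(\sigma s-s,\ \sigma|_T).\tag{1}$$
Its image surjects onto $\Gamma$ with kernel $\Delta$.

If $M$ is torsion free, $\tilde M$ is the preimage of $M$ in Pink's extended Tate module $T_{\rm ad}(\phi,M)$, and is dense there. So $\Delta$, $\Gamma_M$ and (1) are the groups $\Delta_{{\rm ad},M}$, $\Gamma_{{\rm ad},M}$ and the embedding studied in [P].

Pink calls $(A,K,\phi)$ *primitive* if the following conditions hold.

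* **(P1)** $R=\operatorname{End}_{K^{\rm sep}}(\phi)$, and the center of $R$ is $A$.
* **(P2)** If $\phi$ is non-isotrivial of special characteristic, then $\operatorname{End}_{K^{\rm sep}}(\phi|B)=R$ for every integrally closed infinite subring $B\subset A$.
* **(P3)** If $\phi$ is isotrivial of special characteristic, then $A=\mathbb F_p[a_0]$ with $\phi_{a_0}=\tau^{[k:\mathbb F_p]}$, where $k$ is the constant field of $K$.
* **(P4)** $R$ is a maximal order in the division algebra $R\otimes_AF$.

**Theorem 1.** *Assume (P1)–(P3), and let $M\subset K$ be a finitely generated $R$-submodule.*

1. *There are nonzero ideals $\mathfrak a,\mathfrak b,\mathfrak c$ of $A$ such that:*
   * **(A)** $\mathfrak aD\subset\Theta$;
   * **(B)** *$\Gamma$ contains a scalar $\gamma\in\hat A^\times$ with $(\gamma-1)\hat A=\mathfrak b\hat A$;*
   * **(C)** *$\mathfrak cy\subset M$ whenever $y\in K$ and $ny\in M$ for some $n\in\Sigma$.*
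2. *There is a nonzero $e\in A$, depending only on $R$ and equal to $1$ under (P4), such that for any such ideals*
$$e\,\mathfrak{abc}\cdot\operatorname{Hom}_R(M,T)\ \subset\ \Delta .$$
3. *The group $\Delta$ is open in $\operatorname{Hom}_R(M,T)$. For any $R$-linear section $s$, the group $\Gamma_M$ is open in $\operatorname{Hom}_R(M,T)\rtimes\Gamma$.*

### Previous results

For primitive $\phi$ and torsion-free $M$, this is Pink's main theorem [P, Theorems 5.1 and 5.2].

It contains the special case stated in his introduction [P, Theorem 1.6(c)], where $\operatorname{End}_{K^{\rm sep}}(\phi)=A$ and this ring does not grow on restriction to subrings $B$. Indeed, such a $\phi$ is primitive. It cannot be isotrivial, because restriction to the subring generated by the square of Frobenius would give a noncommutative endomorphism ring.

Earlier special cases are due to Chi–Li [CL], Li [Li] and Häberli [Hä]. The model is Ribet's Kummer theory for semiabelian varieties [Ri]. We know of no proof of the general theorem other than Pink's.

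Pink obtains (A) and (B) from the open image theorems of Pink–Rütsche [PR] and Devic–Pink [DP], and he quotes (C) from Poonen [Po] and Wang [W]. The work in [P] is to get from there to part 2. This takes three stages.

* He proves a divisibility lemma for each prime $\mathfrak p$, using four auxiliary elements of $A$ with prescribed valuations.
* He determines the local structure of $R$, $T$, $D$ and $M$ from the theory of maximal orders, and derives two biduality isomorphisms by Morita equivalence.
* Three further lemmas, the last resting on Knebusch's elementary divisor theorem over maximal orders, turn the divisibility lemma into the bound.

### What is new

Section 2 replaces all three stages. Given a homomorphism $M\to T$, we write a fixed multiple of it, at each finite level, directly as a $\Theta$-linear combination of Kummer homomorphisms. The argument singles out no prime, classifies no modules, and uses no duality.

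It also proves more, since (P4) and the torsion-freeness of $M$ are not needed. In particular, one may take $M$ saturated in $K$ and $\mathfrak c=A$, which gives a bound independent of $M$.

Section 3 verifies (A)–(C). It supplies details left to the reader in [P] and gives a short direct proof of (C). Thus the only deep results we quote are [PR] and [DP]. These concern torsion points alone, and we use them just as Pink does. Section 4 derives Pink's two theorems on general Drinfeld modules from one statement. No result of [P] is used in any proof.

The individual devices have precedents.

* Using a central Galois element is the idea of Sah's lemma, which also underlies [Ri] and [P].
* Factoring through a joint kernel and then extending appears in Tronto [T, §2.4], following Javan Peykar [JP]. They treat algebraic groups over number fields, under an injectivity hypothesis on the torsion module.
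* We avoid such a hypothesis by Maschke's averaging argument, in the form used for orders by Higman [Hi].

## 2. The proof

Here we deduce parts 2 and 3 of Theorem 1 from (A)–(C).

**Lemma 2.** *There is a nonzero $e\in A$ with the following property. For all $R$-modules $Y\subset Z$ and every $R$-linear map $u\colon Y\to V$, the map $eu$ extends to an $R$-linear map $Z\to V$. If $R$ is maximal, one can take $e=1$.*

*Proof.* A divisible module over a Dedekind domain is injective, so $u$ has an $A$-linear extension $w\colon Z\to V$. If $R=A$, we are done.

In general $Q=R\otimes_AF$ is central simple over $F$. So every $F$-linear map $Q\to Q$ has the form $z\mapsto\sum x_izy_i$ for a unique tensor $\sum x_i\otimes y_i$. Apply this to a projection of $Q$ onto $F$, and clear denominators. We obtain $x_i,y_i\in R$ with
$$e:=\sum x_iy_i\in A\smallsetminus\{0\},\qquad \sum tx_i\otimes y_i=\sum x_i\otimes y_it\quad\text{for all }t\in R.$$
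The second identity holds in $R\otimes_AR\subset Q\otimes_FQ$, because the projection has central values. It shows that $z\mapsto\sum x_i\,w(y_iz)$ is $R$-linear. On $Y$ this map equals $eu$.

Now suppose $R$ is maximal. We show that $V$ is injective over $R$ by Baer's criterion. Let $I$ be a nonzero left ideal and let $v\colon I\to V$ be $R$-linear. Choose a nonzero $d\in I\cap A$. Since $I$ is projective [Re, (21.5)] and $dV=V$, we have $v=dv'$ for an $R$-linear $v'\colon I\to V$. Then $t\mapsto v'(td)$ extends $v$ to $R$. ∎

*Proof of Theorem 1, parts 2 and 3.* The map $\sigma\mapsto\kappa_\sigma$ is a continuous homomorphism $G_L\to\operatorname{Hom}_R(M,T)$. It satisfies $\kappa_{\rho\sigma\rho^{-1}}=\rho\circ\kappa_\sigma$ for $\rho\in G_K$. Hence $\Delta$ is a closed subgroup, stable under $\Theta$.

Fix $h\in\operatorname{Hom}_R(M,T)$, $a\in\mathfrak a$ and $c\in\mathfrak c$. By (B), part 2 will follow once we show that
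$$eac(\gamma-1)h\in\Delta .$$
For $n\in\Sigma$, let $h_n\colon M\to V[n]$ denote the $n$-th component of $h$, where $V[n]$ is the $n$-torsion. Since $\Delta$ is closed, it suffices to find, for each $n$, an element of $\Delta$ with $n$-th component $eac(\gamma-1)h_n$.

Fix $n$. The group $\operatorname{Hom}_R(M,V[n])$ is finite, so we can choose $\delta_1,\dots,\delta_l\in\Delta$ whose $n$-th components exhaust those of $\Delta$. Put
$$\delta=(\delta_{1,n},\dots,\delta_{l,n})\colon M\to V^l .$$

**Step 1: $c(\gamma-1)h_n$ vanishes on $\ker\delta$.** Let $m\in\ker\delta$, and choose $x$ with $nx=m$. Then $G_L$ fixes $x$, so $x\in L$. Choose $b\in A$ with $b\equiv\gamma-1\pmod{n\hat A}$. Viewing $\gamma$ as an automorphism of $L$, put
$$y=\gamma(x)-x-bx .$$
For $\rho\in\Gamma$ we have $\rho x-x\in V[n]$. Since $\gamma$ is central in $\Gamma$,
$$\rho y-y=(\gamma-1-b)(\rho x-x)=0 .$$
Thus $y\in K$. Also $ny=-bm$, because $\gamma$ fixes $m$. So $cy\in M$ by (C), and
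$$c(\gamma-1)h_n(m)=h_n(cbm)=-n\,h_n(cy)=0 .$$

**Step 2: factor and extend.** By Step 1, $c(\gamma-1)h_n=u\circ\delta$ for an $R$-linear map $u\colon\delta(M)\to V$. By Lemma 2, $eu$ extends to an $R$-linear map $V^l\to V$. Its components $u_1,\dots,u_l$ lie in $D$. Therefore
$$eac(\gamma-1)h_n=\Bigl(\sum_j(au_j)\circ\delta_j\Bigr)_n .$$
By (A), each $au_j$ lies in $\Theta$, so the sum lies in $\Delta$. This proves part 2.

For part 3, take a nonzero $z\in e\mathfrak{abc}$. Since $T$ is torsion free, $\operatorname{Hom}_R(M,T)/z\operatorname{Hom}_R(M,T)$ embeds in the finite group $\operatorname{Hom}_R(M,T/zT)$. So the closed subgroup $\Delta$ has finite index and is open. If $s$ is $R$-linear, (1) identifies $\Gamma_M$ with a closed subgroup of $\operatorname{Hom}_R(M,T)\rtimes\Gamma$ of the same index. ∎

## 3. The inputs

We now prove part 1 of Theorem 1.

Write $\dim_F(R\otimes_AF)=\mu^2$ and $r=\mu\nu$. Then $D=\prod_{\mathfrak p\neq\mathfrak p_0}D_{\mathfrak p}$, where $D_{\mathfrak p}$ is an order in a central simple $F_{\mathfrak p}$-algebra of dimension $\nu^2$. For almost all $\mathfrak p$ we have $R\otimes_AA_{\mathfrak p}\cong\operatorname{Mat}_\mu(A_{\mathfrak p})$, and hence $D_{\mathfrak p}\cong\operatorname{Mat}_\nu(A_{\mathfrak p})$. Let $D^1_{\mathfrak p}$ be the group of elements of reduced norm $1$.

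We quote two theorems.

* **Pink–Rütsche [PR, Theorem 0.1].** If $\phi$ has generic characteristic and $\operatorname{End}_{K^{\rm sep}}(\phi)=A$, then $\Gamma$ is open in $\operatorname{GL}_r(\hat A)$.
* **Devic–Pink [DP, Theorem 1.2].** If $\phi$ is non-isotrivial of special characteristic and satisfies (P1) and (P2), then $\Gamma$ is commensurable with $\overline{\langle a_0\rangle}\cdot\prod D^1_{\mathfrak p}$. Here $a_0\in A$ generates a positive power of $\mathfrak p_0$.

In generic characteristic $R$ is commutative, so (P1) gives $R=A$ and the first theorem applies.

In the second theorem $\nu\ge2$. Otherwise $R\otimes_AF$ would contain a field of degree $r$ over $F$, and $\phi$ would be isogenous to the restriction of a rank one Drinfeld module. But in special characteristic rank one modules are isotrivial, and isogenies preserve isotriviality.

*Proof of (A) and (B).* Condition (A) says that $\Theta$ is open in $D$.

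Suppose first that $\phi$ is isotrivial. By (P3), $R$ contains $k[\tau]$, which has rank $r^2$ over $A$. So $\nu=1$ and $D=\hat A$. The torsion points are algebraic over $k$, and the Frobenius of $k$ acts on them as $a_0$. Hence $a_0\in\Gamma$ and $\Theta=\hat A$, and we take $\gamma=a_0$.

In the other cases, the quoted theorems show that $\Gamma$ contains a product $\prod U_{\mathfrak p}$. Here $U_{\mathfrak p}$ is an open subgroup of $\operatorname{GL}_r(A_{\mathfrak p})$ in generic characteristic, and of $D^1_{\mathfrak p}$ in special characteristic. It is the whole group for almost all $\mathfrak p$.

For (B) in special characteristic, take a positive power of $a_0$ lying in $\Gamma$. In generic characteristic, choose scalars $\gamma_{\mathfrak p}\in U_{\mathfrak p}\smallsetminus\{1\}$ with $\gamma_{\mathfrak p}-1$ a unit for almost all $\mathfrak p$.

For (A), regard $D_{\mathfrak p}$ as an ideal of $D$. The set $\Theta_{\mathfrak p}=\Theta\cap D_{\mathfrak p}$ is an additive group, closed under products, and contains all differences of elements of $U_{\mathfrak p}$. Since $\Theta$ is closed, the following two claims suffice.

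*For almost all $\mathfrak p$ we have $\Theta_{\mathfrak p}=D_{\mathfrak p}$.* If $\nu\ge2$, then $\Theta_{\mathfrak p}$ contains the matrices $xE_{ij}$ with $x\in A_{\mathfrak p}$ and $i\ne j$. These generate $\operatorname{Mat}_\nu(A_{\mathfrak p})$. If $\nu=1$, the characteristic is generic, and every element of $A_{\mathfrak p}$ is a difference of two units once $|A/\mathfrak p|>2$.

*For every $\mathfrak p$ the group $\Theta_{\mathfrak p}$ is open in $D_{\mathfrak p}$.* In generic characteristic $U_{\mathfrak p}-1$ is already open. In special characteristic $U_{\mathfrak p}$ is an analytic hypersurface in $D_{\mathfrak p}$. Its tangent space at $g$ is the hyperplane $\operatorname{Trd}(g^{-1}z)=0$, where $\operatorname{Trd}$ is the reduced trace. Since $\nu\ge2$, it contains a non-scalar $g$. The trace form is nondegenerate, so the tangent hyperplanes at $1$ and $g$ are distinct. Hence the subtraction map $U_{\mathfrak p}\times U_{\mathfrak p}\to D_{\mathfrak p}$ is a submersion at $(1,g)$. Its image has nonempty interior, so $\Theta_{\mathfrak p}$ is open. ∎

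Condition (C) follows from the next lemma. Its proof is the usual bounded-height argument, arranged so that canonical heights are not needed.

**Lemma 3** (Poonen [Po], Wang [W]). *For any $\phi$ and any finitely generated $A$-submodule $M\subset K$, the torsion submodule of $K/M$ is finite.*

*Proof.* Choose a nonconstant $t\in A$. Then $A$ is finite over $\mathbb F_p[t]$. So $M$ has finitely many generators $m_i$ over $\mathbb F_p[t]$, and each torsion class in $K/M$ is killed by a monic polynomial $P(t)$. By division with remainder, the class has a representative $y$ with
$$P(t)\,y=\sum P_i(t)\,m_i,\qquad \deg P_i<\deg P=:d.\tag{2}$$

Let $v$ run through the prime divisors of a normal projective model of $K$ over $\mathbb F_p$. Let $\alpha z^q$ be the leading term of the polynomial $\phi_t(z)$. Choose $C_v\ge\max(1,|m_i|_v)$ such that, for all real $\rho>C_v$, the number $\theta(\rho)=|\alpha|_v\rho^q$ exceeds both $\rho$ and the sizes of the other terms of $\phi_t(z)$ at $|z|_v=\rho$. We can take $C_v=1$ for almost all $v$.

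Suppose that $\rho=|y|_v>C_v$. Then the term $t^dy$ in (2) has size $\theta^{\circ d}(\rho)$, while each $t^jy$ and $t^jm_i$ with $j<d$ has size at most $\theta^{\circ j}(\rho)<\theta^{\circ d}(\rho)$. This is impossible.

Hence $|y|_v\le C_v$ for all $v$. So all these representatives lie in one Riemann–Roch space over a finite field, which is a finite set. ∎

This completes the proof of Theorem 1.

## 4. General Drinfeld modules

Now let $\phi$ be arbitrary, and let $M\subset K$ be a finitely generated torsion-free $A$-submodule. Pink's remaining theorems are stated relative to the following data:

* a finite extension $K'\subset K^{\rm sep}$ of $K$;
* a Drinfeld $A'$-module $\phi'$ over $K'$, where $A'\supset A$;
* an isogeny $f\colon\phi\to\phi'|A$ over $K'$;
* an integrally closed infinite subring $B\subset A'$ such that $\psi=\phi'|B$ is primitive over $K'$.

We take the same data as given. They always exist [P, Proposition 4.3(c)], but that fact is not part of the statements below.

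Put $S=\operatorname{End}_{K'}(\psi)\supset A'$ and $N=Sf(M)\subset K'$. After replacing $f$ by $\psi_b\circ f$ for a suitable nonzero $b\in B$, we may assume that $N$ is torsion free. Let $\mathfrak p_0'$ and $\mathfrak q_0$ be the characteristics of $\phi'$ and $\psi$.

**Lemma 4.** *Every $a\in A'\smallsetminus\mathfrak p_0'$ divides an element of $B\smallsetminus\mathfrak q_0$.*

*Proof.* Let $E$ be the fraction field of $B$. Let $b\in B$ be the constant term of the minimal polynomial of $a$ over $E$. Then $a$ divides $b$. By Wedderburn's factorization theorem [La, (16.9)], $\pm b$ is a product of conjugates of $a$ in the central division algebra $S\otimes_BE$. The order of vanishing in $\tau$ extends to a homomorphism $(S\otimes_BE)^\times\to\mathbb Z$. It vanishes on $a$, hence on $b$. So $b\notin\mathfrak q_0$. ∎

By Lemma 4, forgetting components identifies $\mathbb T(\phi')$ with $\mathbb T(\psi)$. Forgetting components also gives an $A$-linear map
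$$\pi\colon\mathbb T(\psi)=\mathbb T(\phi')\to\mathbb T(\phi'|A).$$
It maps $T(\psi)$ onto $T(\phi'|A)$, because the image is compact and dense.

The isogeny $f$ has an inverse up to a nonzero element of $A$. So the map $f\colon\mathbb T(\phi)\to\mathbb T(\phi'|A)$ becomes invertible after tensoring with $F$. Put
$$T'=f^{-1}T(\phi'|A)\subset T\otimes_AF,$$
which contains $T$ with finite index, and
$$H=\{f^{-1}\pi hf:\ h\in\operatorname{Hom}_S(N,T(\psi))\}\subset\operatorname{Hom}_A(M,T').$$
Let $\Gamma'\subset\Gamma$ be the image of $G_{K'}$. It preserves $H$.

To transport sections through $f$, we allow them to take values in $\tilde M\otimes_AF$. Formula (1) then embeds $\Gamma_M$ in $\operatorname{Hom}_A(M,T\otimes_AF)\rtimes\Gamma$.

**Theorem 5.** *For a suitable such section, $\Gamma_M$ is commensurable with $H\rtimes\Gamma'$. Moreover, $\Delta$ is commensurable with $H$.*

*Proof.* Since $S$ is maximal, $N$ is projective [Re, (21.5)]. So there is an $S$-linear section $s\colon N\to\tilde N\subset\mathbb T(\psi)$. Use the section $s_0=f^{-1}\pi sf$ for $M$. For $\sigma\in G_{K'}$ we have
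$$\sigma s_0-s_0=f^{-1}\pi(\sigma s-s)f\in H .$$
Thus the image of $G_{K'}$ lies in $H\rtimes\Gamma'$, and it surjects onto $\Gamma'$.

Now let $\sigma$ run through the elements of $G_{K'}$ acting trivially on $T(\psi)$. These also act trivially on $T$. By Theorem 1, the maps $\sigma s-s$ fill a subgroup of finite index in $\operatorname{Hom}_S(N,T(\psi))$. So the image of $G_{K'}$ meets $H$ in a subgroup of finite index. Both claims follow, since $K'/K$ is finite. ∎

Pink's Theorems 6.6 and 6.7 are two cases in which $H$ is easy to compute.

**Corollary 6.**

1. *Suppose $A'=A$, and put $S_0=\operatorname{End}_{K^{\rm sep}}(\phi|B)$. Let $H_0$ be the group of maps $\ell\colon M\to T$ such that $\sum s_im_i=0$ implies $\sum s_i\ell(m_i)=0$, for $s_i\in S_0$ and $m_i\in M$. Then $\Delta$ is commensurable with $H_0$. For the section of Theorem 5, $\Gamma_M$ is commensurable with $H_0\rtimes\Gamma$.*
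2. *Suppose that the map $S\otimes_AM\to K^{\rm sep}$ induced by $f$ is injective. Then $\Delta$ is open in $\operatorname{Hom}_A(M,T)$, and the embedding (1) is open for every section $M\to\tilde M$.*

*Proof.* (1) Here $\pi$ is the identification $\mathbb T(\psi)=\mathbb T(\phi')$, and $S_0$ acts on $T$ by Lemma 4. A map $f(M)\to T(\psi)$ extends $S$-linearly to $N$ exactly when it respects all $S$-linear relations.

Choose an isogeny $g$ such that $gf$ and $fg$ are multiplication by a nonzero element of $B$. Then $fS_0g\subset S$ and $gSf\subset S_0$. Since Tate modules are torsion free, $f\ell f^{-1}$ respects the $S$-linear relations exactly when $\ell$ respects the $S_0$-linear ones. Therefore $H_0=H\cap\operatorname{Hom}_A(M,T)$, which has finite index in $H$. The group $\Gamma$ preserves $H_0$, because $G_K$ preserves $S_0$ and fixes $M$. Now apply Theorem 5.

(2) Here $N\cong S\otimes_AM$, so $\operatorname{Hom}_S(N,T(\psi))=\operatorname{Hom}_A(M,T(\psi))$. Since $M$ is projective over $A$ and $\pi$ is surjective on Tate modules, $H=\operatorname{Hom}_A(M,T')$. By Theorem 5, the closed subgroup $\Delta$ has finite index in $\operatorname{Hom}_A(M,T)$. The image of (1) is closed and has the same index. ∎
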